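\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{\vspace{-1cm} Doubly exponential bounds for the regularity lemma\\ for Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\maketitle

\begin{abstract}
The regularity lemma for Boolean functions says that every function has a bounded set $J$ of coordinates such that, for all but a $\gamma$-fraction of the assignments to $J$, the restricted function has all of its $\delta$-noisy influences at most $\epsilon$. The known bound on $|J|$ is a tower of twos of height about $1/(\epsilon\delta\gamma)$. We show that, unlike for graphs and for abelian groups, no tower is needed. The optimal bound is doubly exponential, and its double logarithm has order $\log(e/\delta)/(\epsilon\gamma)$. The upper bound extends to finite product spaces and to hypergraphs of linear uniformity.
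\end{abstract}

\section{Introduction}

A regularity lemma splits an arbitrary object into a bounded number of pieces, most of which are pseudorandom. The best known examples are Szemer\'edi's lemma \cite{Sz} for graphs and Green's lemma \cite{Gr} for functions on abelian groups. In both, the number of pieces is bounded by a tower of twos whose height is a power of the inverse error. Constructions of Gowers \cite{Go}, Green \cite{Gr}, and Hosseini, Lovett, Moshkovitz, and Shapira \cite{HLMS} show that these towers cannot be avoided. This paper concerns a third member of the family, in which the object is a function on a product space and the pieces are obtained by fixing a set of coordinates.

We need some notation. Let $\Omega$ be a finite probability space with at least two points, each of probability at least $\lambda>0$, and give $\Omega^n$ the product measure. Every $f:\Omega^n\to\mathbb{R}$ can be written in a unique way as $f=\sum_{S\subset[n]}f^S$, where $f^S$ depends only on the coordinates in $S$ and has mean zero in each of them when the others are held fixed. The terms of this decomposition are orthogonal (see \cite[Section 8.3]{OD}). The main example is the {\it cube} $\{-1,1\}^n$ with the uniform measure, where $f^S=\hat f(S)\chi_S$ and $\chi_S(x)=\prod_{i\in S}x_i$. For $0\leq\delta\leq1$, the {\it $\delta$-noisy influence} of coordinate $i$ is
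$$I_i^{\delta}(f)=\sum_{S\ni i}(1-\delta)^{|S|-1}\|f^S\|_2^2,$$
with the convention $0^0=1$. The ordinary influence is $I_i(f)=I_i^0(f)$. For $J\subset[n]$ and $z\in\Omega^J$, the {\it restriction} $f_z$ is the function on $\Omega^{[n]\setminus J}$ obtained by setting the coordinates in $J$ equal to $z$. We call $J$ {\it $(\epsilon,\delta,\gamma)$-regular} for $f$ if
$$\P_z\left[\,I_i^{\delta}(f_z)>\epsilon \textrm{ for some } i\notin J\,\right]\leq\gamma.$$

The regularity lemma for Boolean functions states that every $f$ on the cube with $\|f\|_2\leq1$ has an $(\epsilon,\delta,\gamma)$-regular set whose size is bounded independently of $n$. It appears in a paper of Jones \cite{Jo}, following unpublished work of O'Donnell, Servedio, Tan, and Wan. Let $M(\epsilon,\delta,\gamma)$ be the least bound for which it holds. Jones's proof bounds $M(\epsilon,\delta,\gamma)$ by a tower of twos of height about $1/(\epsilon\delta\gamma)$. He also shows that if the coordinates may be chosen adaptively, by a decision tree, then depth $1/(\epsilon\delta\gamma)$ is enough. The tower thus comes entirely from asking for the same set of coordinates on every branch.

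The lemma is useful because functions with small noisy influences are the ones covered by the invariance principle of Mossel, O'Donnell, and Oleszkiewicz \cite{MOO}. A single set $J$ is convenient when several correlated inputs have to be restricted together. This is how the lemma is used in the study of approximate polymorphisms by Chase, Filmus, Minzer, Mossel, and Saurabh \cite{CFMMS} and by Alekseev and Filmus \cite{AF}. Close relatives of it appear in extremal set theory: in the work of Ellis, Keller, and Lifshitz \cite{EKL} on the Erd\H{o}s--S\'os forbidden intersection problem, and in the removal lemmas of Friedgut and Regev \cite{FR} and Lifshitz \cite{Li}. These versions are also proved by iterated refinement, which leads to towers. To our knowledge, it has remained open whether a tower is necessary.

We show that it is not.

\begin{theorem}\label{upper}
Let $0<\epsilon,\delta,\gamma\leq1$. Every $f:\Omega^n\to\mathbb{R}$ with $\|f\|_2\leq1$ has an $(\epsilon,\delta,\gamma)$-regular set $J$ with
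$$|J|\leq(1/\lambda)^{(e/\delta)^{48/(\epsilon\gamma)}}.$$
\end{theorem}

Both exponentials are needed, even for functions which take only two values.

\begin{theorem}\label{lower}
Let $0<\delta\leq1/2$ and $0<\epsilon,\gamma\leq2^{-16}$, and let $c=2^{-28}$. For some $n$ there is a function $f:\{-1,1\}^n\to\{-1,1\}$ for which every $(\epsilon,\delta,\gamma)$-regular set $J$ satisfies
$$|J|\geq2^{(e/\delta)^{c/(\epsilon\gamma)}}.$$
\end{theorem}

In the range of Theorem \ref{lower}, the two results determine the dependence on all three parameters:
$$\log\log M(\epsilon,\delta,\gamma)=\Theta\left(\frac{\log(e/\delta)}{\epsilon\gamma}\right).$$

It helps to recall where the tower comes from. Suppose $J$ is not regular. For each bad assignment $z$, the usual proof picks a coordinate with large noisy influence on $f_z$, and then adds all of these coordinates to $J$. This raises the average noise stability of the restrictions by about $\epsilon\delta\gamma$, so it can be done only about $1/(\epsilon\delta\gamma)$ times. However, a single step may add $2^{|J|}$ coordinates, because the influential coordinate of $f_z$ may depend on every bit of $z$.

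Our proof does not iterate. It begins by choosing a set $Q$ of coordinates that will never be fixed. Each coordinate is put in $Q$ with probability $\theta$. A term $f^S$ with $|S|$ much larger than $1/(\delta\theta)$ then keeps many free coordinates under any restriction that avoids $Q$, and the noise suppresses it. A term with $|S|$ much smaller than $1/\theta$ usually misses $Q$ altogether. If $\log\theta^{-1}$ is chosen uniformly from a long interval, then little of $f$ lies between these two ranges. This reduces the problem to a function of degree about $1/\theta$ which does not depend on $Q$, and for such a function hypercontractivity shows that it is enough to fix the coordinates of non-negligible influence. Each of the two steps costs one exponential. For the lower bound, we build a function that has a parity at every scale. The parities force a regular set to contain the whole of an exponentially large block of coordinates, and that block then serves as an address into a doubly exponential one.

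Several of the ingredients are standard. Random sets of coordinates are used to separate ranges of degrees in Bourgain's work \cite{Bo} on the Fourier spectrum. The treatment of low-degree functions follows an argument from the regularity lemmas for polynomial threshold functions of Diakonikolas, Servedio, Tan, and Wan \cite{DSTW} and Harsha, Klivans, and Meka \cite{HKM}. Probing an unknown set by pairwise independent samples of geometrically increasing sizes is the isolation method of Valiant and Vazirani \cite{VV}.

Section \ref{keysect} contains the key lemma, which finds the set $Q$, and Section \ref{lowdegsect} deals with functions of low degree. Theorems \ref{upper} and \ref{lower} are proved in Sections \ref{uppersect} and \ref{lowersect}. The last section derives bounds for some variants of the lemma and lists open questions. Logarithms are natural unless a base is shown, a maximum over an empty set is $0$, and the numerical constants are chosen for convenience.

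\section{Key Lemma}\label{keysect}

The {\it degree} of $f$ is the largest $|S|$ for which $f^S\neq0$. The goal of this section is Lemma \ref{keylemma}, which writes an arbitrary function as a function of bounded degree plus an error. The error need not be small in norm. Instead, it has small noisy influences after a typical restriction of any set of coordinates disjoint from $Q$.

\subsection{Restrictions and the orthogonal decomposition}

We first record how the decomposition behaves when coordinates are fixed.

\begin{lemma}\label{restrict}
Let $f:\Omega^n\to\mathbb{R}$ and $J\subset[n]$. For all $z\in\Omega^J$ and $T\subset[n]\setminus J$,
\begin{equation}\label{decomp}
(f_z)^T=\sum_{S:\,S\setminus J=T}(f^S)_z.
\end{equation}
Moreover,
\begin{equation}\label{maxbound}
\E_z\max_{i\notin J}I_i^{\delta}(f_z)\leq\sum_{S\not\subset J}(1-\delta)^{|S\setminus J|-1}\|f^S\|_2^2.
\end{equation}
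\end{lemma}
\begin{proof}
The function $(f^S)_z$ depends only on the coordinates in $S\setminus J$ and has mean zero in each of them. So (\ref{decomp}) follows from the uniqueness of the decomposition. By orthogonality,
$$\E_z\|(f_z)^T\|_2^2=\Big\|\sum_{S:\,S\setminus J=T}f^S\Big\|_2^2=\sum_{S:\,S\setminus J=T}\|f^S\|_2^2.$$
Every noisy influence of $f_z$ is at most $\sum_{T\neq\emptyset}(1-\delta)^{|T|-1}\|(f_z)^T\|_2^2$, and averaging this over $z$ gives (\ref{maxbound}).
\end{proof}

\subsection{Leaving out a random set of coordinates}

By (\ref{maxbound}), the term $f^S$ is harmless if $S$ has many elements in $Q$. The sets to worry about are those which meet $Q$, but only in a few elements. The next lemma says that, whatever the size of $S$, this is likely for only a few scales of the density of $Q$.

\begin{lemma}\label{scales}
Let $s\geq0$ be an integer and $0<\delta\leq1$. For $0<\theta\leq1$, let
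$$\phi_s(\theta)=\sum_{j=1}^s(1-\delta)^{j-1}\binom{s}{j}\theta^j(1-\theta)^{s-j}.$$
Then $\int_0^1\phi_s(\theta)\,\frac{d\theta}{\theta}\leq\log(e/\delta)$.
\end{lemma}
\begin{proof}
The beta integral gives $\binom{s}{j}\int_0^1\theta^{j-1}(1-\theta)^{s-j}d\theta=1/j$ for $1\leq j\leq s$. Hence the integral in the statement equals
$$\sum_{j=1}^s\frac{(1-\delta)^{j-1}}{j}\leq1+\sum_{j\geq2}\frac{(1-\delta)^{j-1}}{j-1}=1+\log\delta^{-1},$$
as required.
\end{proof}

\begin{lemma}\label{keylemma}
Let $0<\delta,\eta\leq1$, $t=\eta^{-1}\log(e/\delta)$, and $d=\lceil e^{2t}\rceil$. For every $f:\Omega^n\to\mathbb{R}$ with $\|f\|_2\leq1$, there are a set $Q\subset[n]$ and a decomposition $f=g+h$ with the following properties.
\begin{enumerate}
\item The function $g$ has degree at most $d$, satisfies $\|g\|_2\leq1$, and does not depend on the coordinates in $Q$.
\item For every $J\subset[n]\setminus Q$, we have $\E_z\max_{i\notin J}I_i^{\delta}(h_z)\leq2\eta$.
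\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\theta\in[e^{-t},1]$ at random with density $1/(t\theta)$. Given $\theta$, put each element of $[n]$ in $Q$ independently with probability $\theta$. For $S\subset[n]$, define
$$\omega(S)=\begin{cases}(1-\delta)^{|S\cap Q|-1}&\textrm{if }S\cap Q\neq\emptyset,\\ 1&\textrm{if }S\cap Q=\emptyset\textrm{ and }|S|>d,\\ 0&\textrm{otherwise.}\end{cases}$$
By Lemma \ref{scales}, the first case contributes to $\E\,\omega(S)$ at most
$$\int_{e^{-t}}^1\phi_{|S|}(\theta)\,\frac{d\theta}{t\theta}\leq\frac{\log(e/\delta)}{t}=\eta.$$
The second case contributes at most $(1-e^{-t})^d\leq\exp(-e^t)\leq1/t\leq\eta$. Since $\sum_S\|f^S\|_2^2\leq1$, we may fix an outcome $Q$ for which
$$\sum_S\omega(S)\|f^S\|_2^2\leq2\eta.$$

Let $g$ be the sum of the terms $f^S$ with $S\cap Q=\emptyset$ and $|S|\leq d$, and let $h=f-g$. The first property is immediate. For the second, let $J$ be disjoint from $Q$, and consider a set $S\not\subset J$ with $h^S\neq0$. Then $h^S=f^S$. If $S$ meets $Q$, then $|S\setminus J|\geq|S\cap Q|$, and otherwise $|S|>d$. In both cases $(1-\delta)^{|S\setminus J|-1}\leq\omega(S)$. The second property now follows from (\ref{maxbound}) applied to $h$.
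\end{proof}

\section{A restriction inequality for functions of low degree}\label{lowdegsect}

Fixing other coordinates does not change the influence of a coordinate on average. For a general function, a small average may come from rare restrictions in which the influence is large. For functions of low degree this is ruled out by the following consequence of hypercontractivity (see \cite[Theorem 10.21]{OD}, with $q=4$): if $g:\Omega^n\to\mathbb{R}$ has degree at most $d$, then
\begin{equation}\label{hyper}
\|g\|_4^4\leq(9/\lambda)^d\|g\|_2^4.
\end{equation}

\begin{lemma}\label{lowdegree}
Suppose $g:\Omega^n\to\mathbb{R}$ has degree at most $d$ and $\|g\|_2\leq1$. Let $\tau>0$ and $J=\{i:I_i(g)>\tau\}$. Then $|J|\leq d/\tau$ and
$$\E_z\sum_{i\notin J}I_i(g_z)^2\leq(9/\lambda)^d\,d\tau.$$
\end{lemma}
\begin{proof}
We have $\sum_iI_i(g)=\sum_S|S|\,\|g^S\|_2^2\leq d$, which gives the bound on $|J|$. For $i\notin J$, let $g_i=\sum_{S\ni i}g^S$. This function has degree at most $d$, and $\|g_i\|_2^2=I_i(g)\leq\tau$. By (\ref{decomp}), $I_i(g_z)=\|(g_i)_z\|_2^2$. The Cauchy--Schwarz inequality and (\ref{hyper}) therefore give
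$$\E_z\,I_i(g_z)^2\leq\|g_i\|_4^4\leq(9/\lambda)^dI_i(g)^2\leq(9/\lambda)^d\,\tau I_i(g).$$
Summing over $i\notin J$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{uppersect}

Apply Lemma \ref{keylemma} with $\eta=\epsilon\gamma/16$, so that $t=16\log(e/\delta)/(\epsilon\gamma)$ and $d=\lceil e^{2t}\rceil$. We obtain a set $Q$ and a decomposition $f=g+h$. Let
$$\tau=\frac{\gamma\epsilon^2}{32d}\left(\frac{\lambda}{9}\right)^d\qquad\textrm{and}\qquad J=\{i:I_i(g)>\tau\}.$$
By Lemma \ref{lowdegree} and Markov's inequality,
$$\P_z\Big[\max_{i\notin J}I_i(g_z)>\epsilon/4\Big]\leq16\epsilon^{-2}(9/\lambda)^d\,d\tau=\gamma/2.$$
The coordinates in $Q$ have no influence on $g$, so $J$ is disjoint from $Q$. The second part of Lemma \ref{keylemma} then gives
$$\P_z\Big[\max_{i\notin J}I_i^{\delta}(h_z)>\epsilon/4\Big]\leq8\eta/\epsilon=\gamma/2.$$
If neither event occurs, then for every $i\notin J$,
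$$I_i^{\delta}(f_z)\leq2I_i^{\delta}(g_z)+2I_i^{\delta}(h_z)\leq2I_i(g_z)+2I_i^{\delta}(h_z)\leq\epsilon.$$
Thus $J$ is $(\epsilon,\delta,\gamma)$-regular for $f$.

It remains to estimate its size. Since $d\geq t^2\geq32/(\gamma\epsilon^2)$, $d^3\leq3^d$, and $\lambda\leq1/2$,
$$|J|\leq d/\tau\leq d^3(9/\lambda)^d\leq(27/\lambda)^d\leq\lambda^{-6d}.$$
As $t\geq16$, we have $6d\leq12e^{2t}\leq e^{3t}=(e/\delta)^{48/(\epsilon\gamma)}$, which is the stated bound. \qed

\section{Proof of Theorem \ref{lower}}\label{lowersect}

Throughout this section we work on the cube, and we identify coordinates with the corresponding variables. The construction needs about $1/(\epsilon\gamma)$ parities. Each must have a coefficient of order $\sqrt{\epsilon}$ in a fraction of order $\gamma$ of the restrictions that do not fix it completely. Our first lemma packs about $1/\epsilon$ parities into one bounded function, in such a way that each remains visible however many of the others have been fixed.

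For disjoint nonempty sets of variables $S_1,\ldots,S_m$, let
$$\Psi[S_1,\ldots,S_m]=\sin\left(\frac{\chi_{S_1}+\cdots+\chi_{S_m}}{2\sqrt m}\right).$$

\begin{lemma}\label{sine}
Let $\Psi=\Psi[S_1,\ldots,S_m]$, let $J$ be a set of variables, and suppose that $T=S_j\setminus J$ is nonempty. Then $|\widehat{\Psi_z}(T)|\geq1/(5\sqrt m)$ with probability at least $3/4$ over $z\in\{-1,1\}^J$.
\end{lemma}
\begin{proof}
Let $\alpha=1/(2\sqrt m)$ and $Y=\alpha\sum_{i\neq j}\chi_{S_i}$. Then
$$\Psi=\cos\alpha\sin Y+\chi_{S_j}\sin\alpha\cos Y.$$
As $Y$ does not depend on the variables in $S_j$, we get $\widehat{\Psi_z}(T)=\pm\sin\alpha\cdot\E[\cos Y\mid z]$. Let $Z$ be the sum of the parities $\chi_{S_i}$ with $S_i\subset J$. Given $z$, the other parities in $Y$ are independent uniform signs. If there are $u$ of them, then $\E[\cos Y\mid z]=\cos(\alpha Z)(\cos\alpha)^u$.

Since $\E(\alpha Z)^2\leq1/4$, with probability at least $3/4$ we have $|\alpha Z|\leq1$, and so $\cos(\alpha Z)\geq1/2$. Also $(\cos\alpha)^u\geq1-m\alpha^2/2=7/8$ and $\sin\alpha\geq\alpha-\alpha^3/6\geq23\alpha/24$. The product of these three bounds exceeds $2\alpha/5=1/(5\sqrt m)$.
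\end{proof}

The second lemma lets us sample from a large block using few random bits. This matters because the variables supplying these bits must themselves be forced into $J$.

\begin{lemma}\label{isolate}
Let $R$ and $Q$ be subsets of a finite field $B$ with $\mu=|R||Q|/|B|\geq1/2$. Choose $a\in B\setminus\{0\}$ and $b\in B$ uniformly and independently, and let $K=|(aR+b)\cap Q|$. Then $1\leq K\leq6\mu$ with probability at least $1/6$.
\end{lemma}
\begin{proof}
The map $v\mapsto av+b$ sends any two distinct points to a uniformly random pair of distinct points. Hence $\E K=\mu$ and $\E K(K-1)\leq\mu^2$. By the Cauchy--Schwarz inequality, $\P[K\geq1]\geq\mu^2/(\mu+\mu^2)\geq1/3$. By Markov's inequality, $\P[K>6\mu]\leq1/6$.
\end{proof}

We now describe a function with values in $[-1,1]$, which will be rounded at the end. Let $r$ be the largest power of two with $r\leq1/\delta$, so that $r\geq2$. Let $p$ be the largest power of two with $p\leq2^{-8}/\gamma$, and put
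$$m=\lfloor2^{-15}/\epsilon\rfloor,\qquad L=mp,\qquad k=\log_2(4p).$$
Let $B$ be the field with $2r^{L-1}$ elements. Fix disjoint subsets $R_1,\ldots,R_L$ of $B$ with $|R_j|=r^{j-1}$, which is possible as $r\geq2$. There are five kinds of variables:
\begin{itemize}
\item one {\it flag} $w_0$;
\item {\it switches} $w=(w_1,\ldots,w_k)$, whose $4p$ possible values are numbered $q(w)=1,\ldots,4p$;
\item {\it seeds}, divided into blocks $C_1,\ldots,C_{2L}$ of $\log_2r$ variables each;
\item {\it address} variables $x=(x_v)_{v\in B}$;
\item {\it data} variables $y_{\xi}$, one for each $\xi\in\{-1,1\}^B$.
\end{itemize}
Since $|B|\leq r^L$, there are at least $2\log_2|B|$ seeds. We use the first $2\log_2|B|$ of them to encode a pair $(a,b)\in B^2$ bijectively. Subsets of $B$ are regarded as sets of address variables. Define functions $F_1,\ldots,F_{4p}$ by
\begin{align*}
F_q&=\Psi[C_{(q-1)m+1},\ldots,C_{qm}]&&\textrm{for }1\leq q\leq2p,\\
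F_{2p+q}&=\Psi[aR_{(q-1)m+1}+b,\ldots,aR_{qm}+b]&&\textrm{for }1\leq q\leq p,\\
F_{3p+q}&=y_x&&\textrm{for }1\leq q\leq p,
\end{align*}
where the functions in the second line are taken to be $0$ when $a=0$. Let $D(w)=(-1)^i$, where $i\geq1$ is the first index with $w_i=-1$, and $i=k+1$ if there is none. Finally, let
$$f=\frac{2w_0+F}{3},\qquad\textrm{where}\quad F=\begin{cases}D(w)&\textrm{if }w_0=1,\\ F_{q(w)}&\textrm{if }w_0=-1.\end{cases}$$

The next lemma goes through the five kinds of variables in order. It shows that the first kind which is not contained in $J$ produces a large coefficient of low degree in many restrictions.

\begin{lemma}\label{witness}
Let $J$ be a set of at most $2^{|B|-1}$ variables. With probability at least $1/(128p)$ over $z\in\{-1,1\}^J$, there is a set $T$ disjoint from $J$ with $1\leq|T|\leq3/\delta$ and $|\widehat{f_z}(T)|\geq1/(15\sqrt m)$.
\end{lemma}
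\begin{proof}
We distinguish five cases.

\noindent{\bf Case 1:} $J$ does not contain the flag. As $|F|\leq1$, the coefficient of $w_0$ in $f_z$ is at least $1/3$ for every $z$.

\noindent{\bf Case 2:} $J$ contains the flag but not all the switches. Let $w_i$ be the first switch outside $J$. Consider the event that $w_0=\cdots=w_{i-1}=1$ and that, if $i<k$ and $w_{i+1}\in J$, also $w_{i+1}=-1$. This event is determined by $z$ and has probability at least $2^{-k-1}=1/(8p)$. When it occurs, $f_z=(2+D_z)/3$. If $w_i=-1$ then $D_z=(-1)^i$, while if $w_i=1$ then $D_z=(-1)^{i+1}$ with conditional probability at least $1/2$. So the coefficient of $w_i$ has absolute value at least $1/2$ in $D_z$, and at least $1/6$ in $f_z$.

In the remaining cases, $J$ contains the flag and the switches. For each $q$, with probability $1/(8p)$ we have $w_0=-1$ and $q(w)=q$. We then say that $z$ {\it selects} $F_q$, and $f_z=(-2+(F_q)_z)/3$. The rest of $z$ is independent of this selection.

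\noindent{\bf Case 3:} Some seed block $C_j$ is not contained in $J$. Let $T=C_j\setminus J$, so that $1\leq|T|\leq\log_2r\leq1/\delta$. Suppose that $z$ selects the function $F_q$ with $q\leq2p$ in whose definition $C_j$ appears. By Lemma \ref{sine}, $|\widehat{f_z}(T)|\geq1/(15\sqrt m)$ with conditional probability at least $3/4$. The total probability is at least $3/(32p)$.

\noindent{\bf Case 4:} $J$ contains the seeds, but $Q=\{v\in B:x_v\notin J\}$ is nonempty. The numbers $\mu_j=|R_j||Q|/|B|$ form a geometric progression of ratio $r$, with $\mu_1\leq1$ and $\mu_L=|Q|/2\geq1/2$. The first $j$ with $\mu_j\geq1/2$ therefore has $\mu_j\leq r/2$. Fix this $j$, and suppose that $z$ selects the function in whose definition $R_j$ appears. The seeds give $a\neq0$ with probability at least $1/2$. Given this, Lemma \ref{isolate} shows that with probability at least $1/6$ the set $T=(aR_j+b)\cap Q$ satisfies $1\leq|T|\leq3r\leq3/\delta$. For each such value of the seeds, the sets $aR_i+b$ are disjoint, so Lemma \ref{sine} applies to the address variables. It gives $|\widehat{f_z}(T)|\geq1/(15\sqrt m)$ with probability at least $3/4$. The total probability is at least
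$$\frac1{8p}\cdot\frac12\cdot\frac16\cdot\frac34=\frac1{128p}.$$

\noindent{\bf Case 5:} $J$ contains all the variables other than the data variables. At least half of the $2^{|B|}$ data variables lie outside $J$, and $z$ determines a uniformly random address $x$. Thus with probability at least $1/16$, the assignment $z$ selects one of $F_{3p+1},\ldots,F_{4p}$ and $y_x\notin J$. The coefficient of $y_x$ in $f_z$ is then $1/3$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{lower}:}
Choose a positive integer $s$ with $2^{1-s}\leq1/(240\sqrt m)$. Add $s$ new blocks of $2^{|B|}$ variables each, and read their parities as the binary digits of an integer $U$ with $0\leq U<2^s$. Let $f'=1$ if $U<2^{s-1}(1+f)$, and $f'=-1$ otherwise. When the old variables are fixed and $U$ is uniform, the mean of $f'$ differs from $f$ by at most $2^{1-s}$.

Let $J$ be any set of at most $2^{|B|-1}$ variables, old or new. Each new block has a variable outside $J$. So for every $z\in\{-1,1\}^J$, the integer $U$ remains uniform and independent of the old variables. If $T$ is a set of old variables outside $J$, it follows that $\widehat{f'_z}(T)$ is within $2^{1-s}$ of the corresponding coefficient of the restriction of $f$. Apply Lemma \ref{witness} to the old variables in $J$. With probability at least $1/(128p)>\gamma$, there is a set $T$ disjoint from $J$ with
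\begin{equation}\label{coefficient}
1\leq|T|\leq3/\delta\qquad\textrm{and}\qquad|\widehat{f'_z}(T)|\geq\frac1{16\sqrt m}.
\end{equation}
Since $(1-\delta)^{1/\delta}\geq1/4$ for $\delta\leq1/2$, every $i\in T$ then has
$$I_i^{\delta}(f'_z)\geq\frac{(1-\delta)^{3/\delta}}{256m}\geq\frac{2^{-14}}{m}>\epsilon.$$
Hence every $(\epsilon,\delta,\gamma)$-regular set for $f'$ has more than $2^{|B|-1}\geq2^{r^{L-1}}$ elements.

Finally, $r>1/(2\delta)$ and $r\geq2$ give $r^4\geq8r>e/\delta$. We also have $m\geq2$, $m\geq2^{-16}/\epsilon$, and $p>2^{-9}/\gamma$, so $L-1\geq L/2\geq2^{-26}/(\epsilon\gamma)$. Therefore $r^{L-1}\geq(e/\delta)^{c/(\epsilon\gamma)}$ with $c=2^{-28}$. \qed

\section{Concluding remarks}

Theorem \ref{upper} also removes the tower from other forms of the lemma. We give three of them and then some questions.

\vspace{0.1cm}
\noindent{\bf Several functions.} Applications often need one set that is regular for each of $f_1,\ldots,f_s$. The proof of Theorem \ref{upper} works unchanged for functions with values in $\mathbb{R}^s$, measured in the Euclidean norm. Only (\ref{hyper}) needs checking, and it holds for $g=(g_1,\ldots,g_s)$ because $\|\sum_jg_j^2\|_2\leq\sum_j\|g_j\|_4^2$. If $\|f_j\|_2\leq1$ for all $j$, we apply this to $(f_1,\ldots,f_s)/\sqrt s$ with $\epsilon/s$ in place of $\epsilon$. We obtain a common regular set of size at most $(1/\lambda)^{(e/\delta)^{48s/(\epsilon\gamma)}}$.

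\vspace{0.1cm}
\noindent{\bf Resilient restrictions.} Following Mossel \cite{Mo}, call $f$ {\it $(\ell,\eta)$-resilient} if fixing at most $\ell$ coordinates, in any way, changes its mean by at most $\eta$. Here $\ell$ is a positive integer and $0<\eta\leq1$. Suppose all $(1/\ell)$-noisy influences of $f$ are at most $\epsilon$. As $(1-1/\ell)^{\ell-1}\geq1/e$, for $|T|\leq\ell$ the conditional expectation of $f$ given the coordinates in $T$ has variance
$$\sum_{\emptyset\neq S\subset T}\|f^S\|_2^2\leq e\sum_{i\in T}I_i^{1/\ell}(f)\leq e\ell\epsilon.$$
Each assignment to $T$ has probability at least $\lambda^{\ell}$, so $f$ is $(\ell,\eta)$-resilient if $\epsilon=\eta^2\lambda^{\ell}/(e\ell)$. By Theorem \ref{upper}, every $f$ with $\|f\|_2\leq1$ therefore has a set $J$ with
\begin{equation}\label{resilient}
|J|\leq\exp\exp\left(O\left(\frac{\ell\log(2\ell)}{\lambda^{\ell}\eta^2\gamma}\right)\right)
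\end{equation}
such that $f_z$ is $(\ell,\eta)$-resilient with probability at least $1-\gamma$.

On the cube, for each fixed $\ell\geq6$, the order $\eta^{-2}\gamma^{-1}$ in (\ref{resilient}) is optimal for small $\eta$ and $\gamma$. Indeed, take the function $f'$ of Section \ref{lowersect} with $\delta=1/2$ and $\epsilon=\eta^2$. The coefficient in (\ref{coefficient}) then exceeds $\eta$ and has degree between $1$ and $6$, which is impossible for a $(6,\eta)$-resilient function.

\vspace{0.1cm}
\noindent{\bf Hypergraphs of linear uniformity.} The regularity lemma of Ellis, Keller, and Lifshitz \cite{EKL} concerns a family $\mathcal{F}$ of $k$-subsets of $[n]$, where $\lambda\leq k/n\leq1-\lambda$. Let $A$ be a uniformly random $k$-set, and for $C\subset U\subset[n]$ let
$$\rho(U,C)=\P[A\in\mathcal{F}\mid A\cap U=C].$$
Call $C\subset J$ {\it good} if $|\rho(J\cup T,C\cup C')-\rho(J,C)|\leq\eta$ whenever $C'\subset T\subset[n]\setminus J$, $|T|\leq\ell$, and both densities are defined. We claim that there is a set $J$ satisfying a bound of the form (\ref{resilient}) such that $A\cap J$ is good with probability at least $1-\gamma$.

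To see this, order $[n]$ at random. Let $A$ consist of the first $k$ elements and $X$ of the first $N$, where $N$ is an independent binomial random variable with parameters $n$ and $k/n$. Then $X$ has a product distribution. Apply (\ref{resilient}), with $\eta/2$ and $\gamma/2$, to $f(X)=\P[A\in\mathcal{F}\mid X]$. Let $J$ be the resulting set, $u=|J|+\ell$, and $\sigma=2u/(\lambda\sqrt n)$. If $\sigma>\eta\gamma/8$, then $n<(16u/(\lambda\eta\gamma))^2$, and we may use all of $[n]$ in place of $J$. So suppose $\sigma\leq\eta\gamma/8$, which implies $u\leq\sqrt n$.

Let $C\subset U$ with $|U|\leq u$. Given $N$ and either one of $A$ and $X$, each element lies in the symmetric difference of $A$ and $X$ with probability at most $|N-k|/(\lambda n)$. Given either of the events $A\cap U=C$ and $X\cap U=C$, the mean of $|N-k|$ is at most $u+\sqrt n\leq2\sqrt n$. Each of the two events therefore has probability at least $1-\sigma$ given the other. It follows that
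$$\big|\,\E[f(X)\mid X\cap U=C]-\rho(U,C)\,\big|\leq2\sigma\leq\eta/4.$$
Thus $C\subset J$ is good whenever the corresponding restriction of $f$ is $(\ell,\eta/2)$-resilient. Since $A\cap J\neq X\cap J$ with probability at most $\sigma\leq\gamma/2$, the claim follows.

\vspace{0.1cm}
\noindent{\bf Further directions.} The function in Theorem \ref{lower} relies on long parities, and we do not know whether monotone functions always have regular sets of singly exponential size. The bound (\ref{resilient}) is triply exponential in $\ell$, and we have not determined the correct dependence on that parameter. It would also be interesting to know whether a regularity lemma with an elementary bound holds on the symmetric group, where the pieces are obtained by fixing the images of a bounded set of points up to a bounded partition of the ground set.

\end{document}
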